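# Jamming-resistant learning by counting bursts: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dams, Hoefer and Kesselheim showed that no-regret learning gives an $O(1/\delta)$-approximation of wireless capacity against a jammer that blocks at most a $(1-\delta)$-fraction of the time. The factor is $O(1)$ against a global jammer that blocks exactly that fraction. Their proof uses a general template and linear programming duality. We give a one-page proof from one regret inequality and two elementary counts. It covers individual jammers, unsynchronized phases and the original regret bound $1/(4n)$. It also removes an additive error left by the original argument.

## 1. Previous work and what is new

**Without jamming.** The transmit-or-stay-silent game is due to Andrews and Dinitz [1]. Dinitz [4] analysed no-regret play and observed that regret against silence bounds attempts in terms of successes. Ásgeirsson and Mitra [2] proved a constant approximation factor for uniform power. They split the links into frequent and rare senders, show by contradiction that rare senders are often blocked, and double count the interference. Dinitz and Parter [5] follow the same pattern.

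Hoefer, Kesselheim and Kodric [6, Appendix A] later expressed the game as a smooth mechanism, so that general smoothness theorems apply. This is the simplest treatment of the basic game that I know. It concerns synchronous rounds and random channel availability, and its bound has an additive regret term.

**With adversarial jamming.** The main result of Dams, Hoefer and Kesselheim [3, Theorem 3 and Corollary 5] is Theorem 1 below. Theirs is the only proof I know. It has four stages:

1. Define two properties of a run, "$(\gamma,\epsilon)$-successful" and "$\eta$-blocking".
2. Derive them from low regret, using a threshold on sending frequency and an argument by contradiction.
3. Average the optima of the individual steps into a solution of a linear program.
4. Build a dual solution, treating frequent and rare senders separately.

The resulting bound on the optimum per step has an additive term of order $Cn\epsilon$, where $C$ is the independence parameter and $\epsilon$ is the regret. For $\epsilon=1/(4n)$ this term can exceed the optimum. So the argument gives the stated ratio only when the optimum is large compared with $C$.

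**What is new.** Section 3 proves the full theorem without invoking any earlier result.

- One inequality, valid for every link, and one count replace all four stages. There is no linear program, no averaging of optima, no auxiliary property of runs and no classification of links. There is also no reduction to a one-shot game or mechanism.
- A second count, of busy periods, removes the additive term. It works for regret $c/n$ with any $c<1/3$, and the constant $1/3$ is best possible.

Summing the players' deviation inequalities is the smoothness idea of Roughgarden [7], applied to the basic game in [6]. Double counting interference comes from [2], and the factor 2 for overlapping phases comes from [3]. The contribution here is the direct argument for the jamming theorem, including the busy-period count.

Sections 4–6 are not needed for the main proof. They treat the abstract template [3, Theorem 1], whose constant needs a correction, give the sharpness examples, and derive two further guarantees of [3] in a few lines each.

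## 2. Model and theorem

**Links.** There is a set $V$ of $n$ links, with weights $b_u(v)\ge0$ and $b_v(v)=0$. The *interference* at $v$ in a time step is the sum of $b_u(v)$ over the links $u$ transmitting in that step. A transmission of $v$ succeeds when $v$ is not jammed and the interference at $v$ is at most 1. A set of links is *feasible* if, without jamming, all its members succeed when exactly they transmit. Let $\alpha$ be the largest size of a feasible set.

As in [3], the weights are *$C$-independent*: for a constant $\rho>0$, every feasible set $L$ has a subset $S$ with $|S|\ge\rho|L|$ and

$$\sum_{v\in S}b_u(v)\le C\qquad\text{for all }u\in V.\tag{1}$$

We take $C\ge1$ and fix a set $S$ satisfying (1) with $|S|\ge\rho\alpha$.

**Jammer.** An *individual $(k,1-\delta)$-bounded* jammer leaves each link unjammed in at least a $\delta$-fraction of every window of $k$ or more steps. (Our $k$ is $T'$ in [3].) A *global* jammer jams all links in the same steps. An *exact* jammer leaves exactly $\delta k$ of any $k$ consecutive steps unjammed. Section 3 uses only windows of length exactly $k$.

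**Algorithm.** In a run of $T$ steps, link $v$ has $m_v$ disjoint *phases*, each an interval of $k$ steps. Phases of different links need not be aligned. In each phase a link either transmits in every step or stays silent, and it is silent outside its phases.

The proof in [3] treats all links as present throughout, with equally many phases. We need only that each link's phases cover half the run: $km_v\ge T/2$.

Call a phase in which its link transmits a *burst*. A burst *wins* if at least $\delta k/2$ of its transmissions succeed. The utility of a phase is $+1$ for a winning burst, $-1$ for any other burst, and $0$ for silence.

Link $v$ has *average regret at most $\epsilon$* if neither always transmitting nor always staying silent would raise its total utility by more than $\epsilon m_v$. In this comparison the other links' actions and the jamming pattern are held fixed.

Let $\mathrm{ALG}$ be the number of successful transmissions in the run. Let $\mathrm{OPT}$ be the largest number achievable against the same jamming pattern.

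**Theorem 1.** *Suppose every link has average regret at most $1/(4n)$. Against an individual or global $(k,1-\delta)$-bounded jammer,*

$$\mathrm{OPT}\le\frac{144\,C}{\rho\,\delta}\,\mathrm{ALG}.$$

*Against a global exact jammer, $\mathrm{OPT}\le(288\,C/\rho)\,\mathrm{ALG}$.*

## 3. Proof of Theorem 1

Let link $v$ have $Q_v$ bursts, of which $W_v$ win. Put $Q=\sum_vQ_v$, $W=\sum_vW_v$ and $m=\max_vm_v$. Call a phase of $v$ *noisy* if the interference at $v$ is at least 1 in one of its steps. Let $F_v$ be the number of noisy phases of $v$.

We use one fact about intervals:

> $(*)$ An interval of at most $jk$ steps meets at most $j+1$ phases of any one link.

Otherwise it would contain $j$ whole phases and two further steps.

**The regret inequality.** Link $v$ earns $2W_v-Q_v$. So neither constant strategy earns more than

$$r_v:=2W_v-Q_v+\frac{m}{4n}.$$

Silence earns 0. Always transmitting wins every phase that is not noisy, because the phase has at least $\delta k$ unjammed steps. It therefore earns at least $m_v-2F_v$. With $R=\sum_vr_v$, we have

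$$r_v\ge0,\qquad m_v\le r_v+2F_v,\qquad R+Q=2W+\frac m4.\tag{2}$$

**First count: interference.** Fix $v$ and give each burst of each link $u$ the weight $b_u(v)$. Every noisy phase of $v$ meets bursts of total weight at least 1. By $(*)$, every burst meets at most two phases of $v$. Hence $F_v\le2\sum_ub_u(v)Q_u$. Summing (2) over $S$ and using (1) gives

$$\sum_{v\in S}m_v\le R+4CQ\le4C(R+Q)=C(8W+m).\tag{3}$$

**Second count: busy periods.** A *busy period* is a maximal interval in which some link transmits at every step. Fix $v$ with $m_v=m$. Every noisy phase of $v$ meets a busy period.

By $(*)$, a busy period made of $j$ bursts meets at most $j+1$ phases of $v$. If $j\ge2$, then $j+1\le\frac32j$. If $j=1$, then $j+1=\frac32j+\frac12$, and the lone burst wins because it suffers no interference. Hence $F_v\le\frac32Q+\frac12W$. By (2),

$$m\le R+3Q+W\le 3(R+Q)+W=7W+\tfrac34m,\qquad\text{so}\qquad m\le28W.\tag{4}$$

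**Conclusion.** By (3) and (4),

$$\rho\alpha\cdot\frac{T}{2k}\le\sum_{v\in S}m_v\le36\,CW.$$

Each winning burst contains at least $\delta k/2$ successes, so

$$\mathrm{ALG}\ge\frac{\delta kW}{2}\ge\frac{\rho\,\delta}{144\,C}\,T\alpha.$$

For every jammer, $\mathrm{OPT}\le T\alpha$. A global exact jammer leaves at most $\delta k\lceil T/k\rceil\le2\delta T$ steps unjammed, so in that case $\mathrm{OPT}\le2\delta T\alpha$. ∎

**Remark.** Inequality (3) already gives the bound with additive error that the argument of [3] yields. The second count serves only to remove that error. For regret $c/n$ with $c<1/3$, replace $m/4$ by $cm$ in (2). Then (4) becomes $m\le7W/(1-3c)$, and the constant 36 becomes $4(2+c)/(1-3c)$.

## 4. The abstract template

The proof above bypasses the template [3, Theorem 1], but that statement needs no linear program either.

In this section the phase length $k$ and the jammer are arbitrary, and a burst wins if it has at least $\mu k$ successes. Put $q_v=Q_v/m_v$ and $w_v=W_v/m_v$. Let $f_v$ be the fraction of the phases of $v$ in which a burst fails, or would fail, because of other links. Following [3], a run is

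- *$(\gamma,\epsilon)$-successful* if $\gamma q_v\le2w_v+\epsilon$ for all $v$;
- *$\eta$-blocking* if every $v$ with $q_v\le\eta/4$ has $f_v\ge\eta/4$ and $\sum_ub_u(v)q_u\ge\eta/8$.

The template asserts a ratio $O(C/(\mu\gamma\eta))$ for such runs when $n\epsilon<\gamma\eta/4$. As a purely multiplicative statement, this is false with the constant $1/4$. Part (a) below is what the original argument establishes. Part (b) gives the multiplicative statement for every constant below $1/8$. Example A shows that it fails for every constant above $1/8$.

**Theorem 2.** *Consider a $(\gamma,\epsilon)$-successful, $\eta$-blocking run, and put $K=48C/(\rho\mu\gamma\eta)$.*

*(a) If $n\epsilon<\gamma\eta/4$, then $\alpha\le K\cdot\mathrm{ALG}/T+3C/\rho$.*

*(b) If $n\epsilon\le\theta\gamma\eta/8$ with $0\le\theta<1$, then $\alpha\le\frac{K}{1-\theta}\cdot\mathrm{ALG}/T$.*

These bound the optimum because $\mathrm{OPT}/T\le\alpha$. For a global exact jammer with window length at most $T$, we have $\mathrm{OPT}/T\le2\delta\alpha$, which gives the corresponding form of [3, Corollary 2].

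*Proof.* Put $q=\sum_vq_v$ and $w=\sum_vw_v$. Then $\mathrm{ALG}/T\ge\mu w/2$ and $\gamma q\le2w+n\epsilon$. Blocking gives

$$\eta\le4q_v+8\sum_ub_u(v)q_u\qquad\text{for every }v.$$

Summing over $S$ gives $\eta\rho\alpha\le12Cq$, and (a) follows.

For (b), take $v$ with $m_v=m$. Every phase counted by $f_v$ meets a burst, so $(*)$ gives $f_v\le2Q/m\le2q$. Either $q_v>\eta/4$ or $f_v\ge\eta/4$, and in both cases $q\ge\eta/8$. Thus $n\epsilon\le\theta\gamma q$, and so $(1-\theta)\gamma q\le2w$. Substitute this into $\eta\rho\alpha\le12Cq$. ∎

## 5. The thresholds are sharp

Both examples have links $0,\dots,n-1$ and $b_u(v)=2$ for $u\ne v$. Thus $\alpha=\rho=1$ and $C=2$. The phase length is $k=n$. For $0\le i<m$, phase $i$ of link $v$ is $[v+ik,\;v+(i+1)k)$. In both examples $\mathrm{ALG}=0<\mathrm{OPT}$.

**Example A: the constant $1/8$ in Theorem 2.** Let $n\ge3$, $m=8(n-1)$ and $\mu=\gamma=\eta=1$. Link $v$ transmits only in its phase $3v+1$ and is jammed exactly then. This jammer is $(2k,1/2)$-bounded, and no transmission succeeds.

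The run is $(1,\epsilon)$-successful for $\epsilon=1/m$. Each burst of another link spoils two unjammed phases of $v$, and these phases are all distinct. Hence

$$f_v=\frac{2(n-1)}m=\frac14,\qquad\sum_ub_u(v)q_u=\frac14,$$

so the run is 1-blocking. Finally, $n\epsilon=n/(8(n-1))$ is less than $1/4$ and tends to $1/8$.

**Example B: the constant $1/3$ in Section 3.** Let $n\ge6$ be even, $m=3n-4$ and $\delta=1/(2k)$. For $0\le h<n/2$, link $2h+1$ transmits only in its phase $5h+1$, and link $2h$ only in its phase $5h+2$. These two bursts share exactly one step. Their busy period meets three phases of every other link $v$: phases $5h+1,5h+2,5h+3$ if $v<2h$, and phases $5h,5h+1,5h+2$ if $v>2h+1$.

Jam $v$ in the steps of these three phases that lie outside the busy period. Also jam each link during its own burst, except in the shared step. No link is jammed for $k$ consecutive steps. So a window of $\ell\ge k$ steps has at least $\lfloor\ell/k\rfloor\ge\delta\ell$ unjammed steps, and the jammer is $(k,1-\delta)$-bounded.

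Each link has $3(n/2-1)+1=m/2$ phases in which no transmission of it could succeed, including its own burst. Hence $\mathrm{ALG}=0$, each link earns $-1$, and neither constant strategy earns more than 0. The average regret is $\epsilon=1/(3n-4)$, and $n\epsilon$ tends to $1/3$.

## 6. Two further guarantees by the same counts

### Unknown window length

This is [3, Theorem 6]. Phases have length 1, all links take part in all steps, and $T$ is at least the window length of the bounded jammer. A success earns $1$, a failure earns $-\delta/(2-\delta)$, and the average regret is at most $\delta^2/(4n(2-\delta))$.

**Proposition 3.** *In this setting $\mathrm{ALG}\ge\rho\delta^2T\alpha/(8C)$. The ratio is therefore $O(C/\delta^2)$, and it is $O(C/\delta)$ if the jammer is also global and exact.*

*Proof.* Put $p=\delta/2$ and multiply all utilities by $1-p$. Let $Q_v$ and $W_v$ count attempts and successes. Link $v$ now earns $W_v-pQ_v$, and always transmitting earns at least $(\delta T-F_v)-pT=pT-F_v$. With $r_v=W_v-pQ_v+p^2T/(2n)$, the analogue of (2) is

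$$r_v\ge0,\qquad pT\le r_v+F_v,\qquad R+pQ=W+p^2T/2.$$

Since $F_v\le Q$, we get $p^2T\le R+pQ$, and hence $p^2T/2\le W$. Since $F_v\le\sum_ub_u(v)Q_u$, summing over $S$ gives $p^2T|S|\le C(R+pQ)\le2CW$. Finally, $W=\mathrm{ALG}$. ∎

### Links that join and leave

Return to the algorithm of Section 2 and drop the assumption $km_v\ge T/2$. Link $v$ is now present only in an interval $I_v$ made of its $m_v\ge1$ phases, and $\mathrm{OPT}$ may use only links that are present. In [3], the following guarantee comes from a second, time-indexed linear program (Theorem 13 there).

**Proposition 4.** *If every link has average regret at most $1/(4n)$, then against an individual $(k,1-\delta)$-bounded jammer,*

$$\mathrm{OPT}\le\frac{56+432\,C\lceil\log_2n\rceil}{\rho\,\delta}\,\mathrm{ALG}.$$

*Proof.* Statements (2) and (4) did not use the dropped assumption. So $m\le28W$ and $R+Q\le9W$.

Let $S_t$ be the subset given by $C$-independence for the optimal set of step $t$. Put $x_v=|\{t:v\in S_t\}|/(km_v)\le1$. Then

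$$\rho\,\mathrm{OPT}/k\le\sum_vx_vm_v.$$

Links with $m_v\le m/n$ contribute at most $m\le28W$ to this sum. The other links fall into at most $\lceil\log_2n\rceil$ nonempty classes, each contained in a set $\{v:M/2<m_v\le M\}$ with $M\ge1$.

Fix a class $D$ and a burst of a link $u$. The intervals $I_v$ with $v\in D$ that meet this burst all lie in one window $J$ of at most $3kM$ steps. Summing over these $v$ and using (1),

$$\sum_vx_vb_u(v)\le\frac{2}{kM}\sum_{t\in J}\sum_{v\in S_t}b_u(v)\le6C.$$

The first count, with link $v$ weighted by $x_v$, therefore gives $\sum_{v\in D}x_vF_v\le12CQ$. By (2),

$$\sum_{v\in D}x_vm_v\le R+24CQ\le216\,CW.$$

Sum over the classes and use $kW\le2\,\mathrm{ALG}/\delta$. ∎

## References

[1] M. Andrews and M. Dinitz. Maximizing capacity in arbitrary wireless networks in the SINR model: complexity and game theory. INFOCOM 2009.

[2] E. I. Ásgeirsson and P. Mitra. On a game theoretic approach to capacity maximization in wireless networks. INFOCOM 2011. arXiv:1008.1556.

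[3] J. Dams, M. Hoefer and T. Kesselheim. Jamming-resistant learning in wireless networks. arXiv:1307.5290, 2013. All statement numbers and comments above refer to this arXiv version.

[4] M. Dinitz. Distributed algorithms for approximating wireless network capacity. INFOCOM 2010.

[5] M. Dinitz and M. Parter. Braess's paradox in wireless networks: the danger of improved technology. arXiv:1308.0173, 2013.

[6] M. Hoefer, T. Kesselheim and B. Kodric. Smoothness for simultaneous composition of mechanisms with admission. arXiv:1509.00337, 2015.

[7] T. Roughgarden. Intrinsic robustness of the price of anarchy. Journal of the ACM 62(5), 2015.
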